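\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\ex{\ensuremath{\mathrm{ex}}}

\title{A short proof of the rainbow Tur\'an theorem\\ for forests of stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\it rainbow Tur\'an number} $\ex^*(n,F)$ is the largest number of edges that a properly edge-colored
$n$-vertex graph can have if every copy of $F$ in it repeats a color. Johnston, Palmer and Sarkar found this
number, and described the extremal graphs, when $F$ is a forest of stars and $n$ is large. We give a short proof
of their theorem, using one edge count and an induction on the number of stars. The proof works for all
$n\ge 13e(F)^3$, and it supplies a family of extremal graphs missing from the original statement.
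\end{abstract}

\section{Introduction}

A subgraph of an edge-colored graph is {\it rainbow} if no two of its edges share a color. Given a graph $F$,
consider all properly edge-colored $n$-vertex graphs with no rainbow copy of $F$. Those with the most edges are
called {\it extremal}, and their number of edges is the {\it rainbow Tur\'an number} $\ex^*(n,F)$. Keevash,
Mubayi, Sudakov and Verstra\"ete~\cite{KMSV} showed that
\[
\ex^*(n,F)=(1+o(1))\ex(n,F)
\]
for every non-bipartite $F$, where $\ex(n,F)$ is the ordinary Tur\'an number. For forests the two numbers can
differ by a constant factor. For large $n$, the ordinary Tur\'an number of a forest of stars was found by
Lidick\'y, Liu and Palmer~\cite{LLP}, extending the result of Erd\H os and Gallai~\cite{EG} on matchings. Its
rainbow counterpart is the main result of Johnston, Palmer and Sarkar~\cite[Theorem 4]{JPS}.

Their proof, the only earlier one we know of, has two stages. For a forest of $k$ stars, they first show that an
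extremal graph belongs to one of $k$ families $H_F(n,c)$, where $0\le c\le k-1$. This takes a lemma on degrees and
two embedding arguments, each placing stars on centers that are far apart. They then maximize over $c$ by a case
analysis on the numbers of stars with one, two, and at least three edges.

In this paper, a single edge count replaces the lemma on degrees and both embedding arguments, and an induction
makes the maximization over $c$ unnecessary. The proof uses no outside results and gives an explicit bound on $n$.
It confirms the value of $\ex^*(n,F)$ found in~\cite{JPS}. It also shows that, for certain forests and odd $n$,
the list of extremal graphs given there needs one more entry.

Several ingredients come from~\cite{JPS}: the constructions, the degree threshold $3e(F)$, the idea of putting a
rare color on the smallest star, and the observation that no edge can have two ends of small degree. Induction by
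deleting a vertex of large degree was used for the uncolored problem in~\cite{LLP}.

\section{Forests of stars}

Throughout, $F$ consists of $k$ vertex-disjoint stars $S_1,\dots,S_k$ with $1\le e(S_1)\le\dots\le e(S_k)$, and
$m=e(F)$. For $k\ge2$, let $F'=S_1\cup\dots\cup S_{k-1}$. All colorings are proper. Hence every star is rainbow,
and each color appears on at most $\lfloor n/2\rfloor$ edges of an $n$-vertex graph.

A vertex is {\it universal} if it is adjacent to all the others. Any $k-1$ stars of $F$ together contain a copy
of $F'$, and a vertex lies in at most one star of $F$. Therefore, however the coloring is extended,
\begin{equation}\label{cone}
\text{adding a universal vertex to a graph with no rainbow $F'$ creates no rainbow $F$.}
\end{equation}
We define three types of $n$-vertex graph with no rainbow $F$, where $n\ge m$.

\medskip
\noindent{\bf Type A.} If $k\ge2$, take $m-1$ edge-disjoint matchings with $\lfloor n/2\rfloor$ edges each, and
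give each matching its own color.\footnote{Such matchings exist. For odd $n$, color the edge $ij$ of $K_n$ with
$i+j$ modulo $n$. For even $n$, color $K_{n-1}$ in this way and join each $i$ to a new vertex in color $2i$
modulo $n-1$. In both cases there are at least $n-1$ color classes, each with $\lfloor n/2\rfloor$ edges.}
If $k=1$, take a graph with as many edges as possible subject to having maximum degree at most $m-1$.

\medskip
\noindent{\bf Type B.} Take $k-1$ universal vertices and no further edges. This graph does not have $k$ disjoint
edges, so it contains no copy of $F$. Its number of edges is
\[
(k-1)n-\binom k2=(k-1)(n-1)-\binom{k-1}2.
\]

\noindent{\bf Type C.} This type is defined only when $k\ge2$, $e(S_k)=2$ and $n$ is odd. Add a universal vertex
to an $(n-1)$-vertex graph of type A for $F'$. By (\ref{cone}) there is no rainbow $F$, and the number of edges is
\[
(n-1)+(m-3)\frac{n-1}2=(m-1)\left\lfloor\frac n2\right\rfloor.
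\]

Thus types A and C have equally many edges whenever both are defined. For every $k\ge1$, they have at most
$(m-1)n/2$ edges.

The following lemma deals with graphs of bounded degree. We first deduce the theorem from it, and then prove it.

\begin{lemma}\label{few-colors}
Let $k\ge2$ and $n\ge13m^3$. Let $G$ be a properly edge-colored $n$-vertex graph with no rainbow $F$, with maximum
degree at most $3m$, and with $e(G)\ge(m-1)(n-1)/2$. Then at most $m-1$ colors appear in $G$.
\end{lemma}

\begin{theorem}\label{main}
Let $F$ be a forest of $k$ stars with $m$ edges in total, and let $n\ge13m^3$.

\noindent 1) If $m\ge2k-1$, then the extremal graphs are those of type A and, when it is defined, type~C.

\noindent 2) If $m\le2k-2$, then the extremal graphs are those of type B.

\noindent In particular, for $k\ge2$,
\[
\ex^*(n,F)=\max\left\{(m-1)\left\lfloor\frac n2\right\rfloor,\ (k-1)n-\binom k2\right\}.
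\]
\end{theorem}

\begin{proof}
The graphs listed in each part have equally many edges, so it suffices to show that every extremal graph $G$ is
listed. We use induction on $k$. For $k=1$, having no rainbow $F$ means having maximum degree at most $m-1$, so
$G$ is of type A. Let $k\ge2$. Comparison with type A gives
\begin{equation}\label{lower}
e(G)\ge(m-1)\left\lfloor\frac n2\right\rfloor\ge(m-1)\frac{n-1}2.
\end{equation}

We first show that $G$ is of one of the three types. If $G$ has maximum degree at most $3m$, then it has at most
$m-1$ colors by Lemma~\ref{few-colors}, and (\ref{lower}) forces it to be of type A.

Suppose instead that some vertex $v$ has degree greater than $3m$, and put $b=e(S_k)$. Then $G-v$ has no rainbow
$F'$. Indeed, such a copy would have $m-b$ colors and at most $2(m-b)$ vertices, so more than $3b$ edges at $v$
would avoid both its colors and its vertices, and any $b$ of them would complete a rainbow $F$. Hence
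\[
e(G)=d(v)+e(G-v)\le(n-1)+\ex^*(n-1,F').
\]
Since $G$ is extremal, (\ref{cone}) shows that equality holds. So $v$ is universal and $G-v$ is extremal for $F'$.
The induction hypothesis applies to $G-v$, as $n-1\ge13(m-b)^3$.

If $G-v$ is of type B for $F'$, then $G$ is of type B. This always happens when $b=1$, since then $F'$ is either a
matching covered by part 2, or a single edge, in which case $G-v$ has no edges. We may therefore assume that
$b\ge2$ and that $G-v$ is of type A or C for $F'$. Then
\[
e(G)\le(n-1)+(m-b-1)\frac{n-1}2\le(m-1)\frac{n-1}2.
\]
Equality must hold throughout, both here and in (\ref{lower}), so $b=2$ and $n$ is odd. Having even order, $G-v$
is not of type C. It is thus of type A, and $G$ is of type C.

It remains to compare the types. If $m\le2k-2$, then types A and C have at most
$(k-1)n-n/2<(k-1)n-\binom k2$ edges, so $G$ is of type B. If $m\ge2k-1$, then (\ref{lower}) gives
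$e(G)\ge(k-1)(n-1)$, with equality only if $m=2k-1$ and $n$ is odd. So $G$ can be of type B only if $k=2$, $m=3$
and $n$ is odd. In that case $G$ is the star $K_{1,n-1}$, which is also of type C.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{few-colors}]
Put $a=e(S_1)$, so that $2a\le m$. Let $U$ be the set of colors that appear on copies of $S_1$ in $G$. Every edge
at a vertex of degree at least $a$ has its color in $U$.

We claim that $|U|\le m-1$. If not, some color in $U$, say red, appears on at most $e(G)/m$ edges. Choose $j$ as
large as possible so that $G$ has a rainbow copy $T$ of $S_1\cup\dots\cup S_j$ containing a red edge. Then
$1\le j<k$. Write $t=e(T)$, and delete from $G$
\begin{itemize}
\item the red edges, which number at most $e(G)/m$;
\item the edges in the other $t-1$ colors of $T$, which number at most $(t-1)n/2$;
\item the edges meeting a vertex of $T$, which number at most $2m\cdot3m$.
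\end{itemize}
A copy of $S_{j+1}$ among the remaining edges would extend $T$. These edges therefore form a graph of maximum
degree at most $e(S_{j+1})-1\le m-t-1$. Adding up,
\[
e(G)\le\frac{e(G)}m+(t-1)\frac n2+6m^2+(m-t-1)\frac n2=\frac{e(G)}m+(m-2)\frac n2+6m^2.
\]
Multiplying by $2m$ and using the lower bound on $e(G)$, we obtain
\[
(m-1)^2(n-1)\le2(m-1)e(G)\le m(m-2)n+12m^3.
\]
Since $(m-1)^2-m(m-2)=1$, this gives $n\le12m^3+(m-1)^2<13m^3$, a contradiction. The claim follows.

Now $G$ has maximum degree at most $m-1$, because a vertex either has degree less than $a$ or sees only colors in
$U$. If some edge had a color outside $U$, both its ends would have degree at most $a-1$, and then
\[
2e(G)\le(m-1)(n-2)+2(a-1)<(m-1)(n-1),
\]
contrary to hypothesis. So every color of $G$ lies in $U$.
\end{proof}

We finish by comparing Theorem~\ref{main} with the statement in~\cite{JPS}. In the notation of that paper, type A
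is $H_F(n,0)$, type C is $H_F(n,1)$, and type B is $H_F(n,k-1)$ when $e(S_1)=1$. Theorem 4 there asserts that, for
large $n$, an extremal graph is of type A if $e(S_1)\ge2$, and is otherwise of whichever of types A and B has more
edges. As $e(S_1)\ge2$ implies $m\ge2k$, Theorem~\ref{main} gives exactly this conclusion, except that it also
admits type C.

Type C is extremal precisely when $n$ is odd, $k\ge2$ and $e(S_2)=\dots=e(S_k)=2$, and it cannot be omitted. For
example, let $F$ consist of two stars with two edges each, and let $n$ be large and odd. The graph of type C
consists of $(n-1)/2$ triangles sharing one vertex. It contains no copy of $F$ and has $3(n-1)/2$ edges, as many
as a graph of type A. But it has a vertex of degree $n-1$, whereas graphs of type A have maximum degree $3$.

\begin{thebibliography}{9}

\bibitem{EG}
P.~Erd\H os and T.~Gallai, On maximal paths and circuits of graphs,
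{\it Acta Math. Acad. Sci. Hungar.} {\bf 10} (1959), 337--356.

\bibitem{JPS}
D.~Johnston, C.~Palmer and A.~Sarkar, Rainbow Tur\'an problems for paths and forests of stars,
{\it Electron. J. Combin.} {\bf 24}(1) (2017), \#P1.34. Statements and numbering are cited from
arXiv:1609.00069.

\bibitem{KMSV}
P.~Keevash, D.~Mubayi, B.~Sudakov and J.~Verstra\"ete, Rainbow Tur\'an problems,
{\it Combin. Probab. Comput.} {\bf 16} (2007), 109--126.

\bibitem{LLP}
B.~Lidick\'y, H.~Liu and C.~Palmer, On the Tur\'an number of forests,
{\it Electron. J. Combin.} {\bf 20}(2) (2013), \#P62.

\end{thebibliography}

\end{document}
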